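\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\Mgn}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfD}{\mathsf{d}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pt}{\mathsf{p}}

\title[Miura equivalence of Dubrovin--Zhang hierarchies]{Miura equivalence, $\lambda_g$ integrals, and non-semi-simple Dubrovin--Zhang hierarchies}
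\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every cohomological field theory has a Dubrovin--Zhang hierarchy. If the theory is conformal and semi-simple, the hierarchy can be reconstructed from the underlying Dubrovin--Frobenius manifold, and its bi-Hamiltonian structure is fixed by the central invariants. We ask what replaces these two statements without semi-simplicity.

We prove that the hierarchies of two arbitrary cohomological field theories are Miura equivalent if and only if the theories have the same descendant integrals against the Hodge classes $\lambda_g$. For non-resonant conformal theories these numbers also classify the pair of Dubrovin--Zhang brackets. We then show that reconstruction fails at every order: there are conformal theories of rank four that agree up to any prescribed genus and have inequivalent hierarchies. Over the cohomology ring of a K3 surface we obtain infinitely many independent first order deformations of the hierarchy, all coming from conformal theories with the same Dubrovin--Frobenius manifold.
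\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Dubrovin--Frobenius manifold carries a bi-Hamiltonian hierarchy of hydrodynamic type, its principal hierarchy. In~\cite{DZ01} Dubrovin and Zhang deformed it by the change of variables
\begin{align}\label{eq:quasiMiura}
w^\alpha=v^\alpha+\eta^{\alpha\mu}\sum_{g\geq 1}\epsilon^{2g}\frac{\partial^2F_g}{\partial t^\mu_0\partial t^1_0},
\end{align}
and showed that in the semi-simple case the free energies $F_g$ are fixed by the manifold. By Teleman's classification~\cite{Tel12}, they are those of the corresponding conformal cohomological field theory (CohFT). Thus genus $0$ determines the whole dispersive hierarchy. The polynomiality of its equations and first bracket was proved in~\cite{BPS12}. The second bracket was analyzed in~\cite{HS22} and shown to be polynomial in~\cite{LWZ21}, see also~\cite{BR24}. Semi-simple deformations of a given pair of brackets are classified by their central invariants~\cite{DLZ06}.

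The hierarchy is now known to exist for every CohFT. This is a consequence of the work of Blot, Lewa\'nski, Sauvaget, and Shadrin~\cite{BLS24,BSS25}, who proved that it is Miura equivalent to Buryak's double ramification (DR) hierarchy~\cite{Bur15}. Non-semi-simple bi-Hamiltonian examples are constructed in~\cite{CMS26}. It is therefore possible to ask the two basic questions of the Dubrovin--Zhang program in full generality. What are the invariants of the hierarchy? Are they determined by genus $0$, or at least by finitely many genera? The second question concerns the hierarchy and not the CohFT. For instance, one can change a CohFT in a single positive genus by a class that vanishes on the boundary~\cite{PZ19}, but this has no effect on the DR hierarchy.

The goal of this paper is to answer both questions. Our main result, Theorem~\ref{thm:main}, says that the numbers
\begin{align}\label{eq:lambdacorr}
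\langle\tau_{d_1}(v_1)\cdots\tau_{d_n}(v_n)\rangle^\lambda_g\coloneqq\int_{\Mgn}\lambda_g\,\psi_1^{d_1}\cdots\psi_n^{d_n}\,c_{g,n}(v_1\otimes\cdots\otimes v_n)
\end{align}
form a complete set of Miura invariants of the Dubrovin--Zhang hierarchy of an arbitrary CohFT $\{c_{g,n}\}$. That they determine the hierarchy follows quickly from the equivalence with the DR hierarchy. The new statement is the converse: each of them survives all Miura transformations. For non-resonant conformal theories they are also complete invariants of the pair of brackets (Theorem~\ref{thm:brackets}). For rank $1$, Miura invariants that separate Hodge hierarchies were studied in~\cite{DLYZ16}.

With this criterion we answer the second question in the negative. For every $h$ there are conformal CohFTs of rank $4$ that coincide in genera $g\leq h$ and have inequivalent hierarchies (Theorem~\ref{thm:rankfour}). To first order this happens for all $h$ over a single Dubrovin--Frobenius manifold, the cohomology ring of a K3 surface with its usual grading (Theorem~\ref{thm:K3}).

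The proof of the main result has two independent parts. The first is a rigidity argument based on the string and dilaton equations and on the vanishing of DR correlators found in~\cite{BDGR18}. It shows that Miura equivalent DR hierarchies are equal. The second is a push-forward identity for the theta class, a version of the Poincar\'e formula, which recovers all powers of that class from the $g$-th one. The idea of extracting monomials in $\psi$-classes from these powers is taken from~\cite{CGJZ18}.

Let us point out the limits of these results. The rank $4$ examples contain a vector of negative degree, and the K3 examples are deformations of first order only. So we do not decide whether the hierarchy of a smooth projective variety is determined by its invariants of low genus. We neither use nor prove the polynomiality of the second bracket.

\subsection{Organization of the paper}
In Section~\ref{sec:DZ} we fix the notation for CohFTs, Miura transformations, and the Dubrovin--Zhang hierarchy. In Section~\ref{sec:DR} we state the facts about the DR hierarchy that we use. In Section~\ref{sec:rigidity} we prove the rigidity statement, and in Section~\ref{sec:theta} we recover the numbers~\eqref{eq:lambdacorr} from the DR hierarchy. Section~\ref{sec:classification} contains the classification of the hierarchies and of their brackets. The counterexamples to reconstruction are constructed in Section~\ref{sec:examples}.

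\section{Dubrovin--Zhang hierarchy}\label{sec:DZ}

Repeated Greek indices are summed over. We work over a coefficient ring $\Lambda$, which is $\CC$ everywhere except in Section~\ref{sec:K3}, where it is $\CC[\zeta]/(\zeta^2)$. The results on hierarchies that we quote are derived from the CohFT axioms and from identities between tautological classes, so they hold over either ring.

\subsection{Cohomological field theories}
Let $V$ be a complex vector space with a basis $e_1,\dots,e_N$ and a non-degenerate symmetric form $\eta$. A CohFT with unit $e_1$ is a system of $S_n$-equivariant maps $c_{g,n}\colon V^{\otimes n}\to H^{2*}(\Mgn;\Lambda)$, $2g-2+n>0$, with the following properties.
\begin{itemize}
\item The pull-back of $c_{g,n}$ under a separating (respectively, non-separating) gluing map is the contraction of $c_{g_1,n_1+1}\otimes c_{g_2,n_2+1}$ (respectively, of $c_{g-1,n+2}$) with $\eta^{-1}$.
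\item For the forgetful map $\pi$ we have $c_{g,n+1}(\cdots\otimes e_1)=\pi^*c_{g,n}(\cdots)$, and $c_{0,3}(v_1\otimes v_2\otimes e_1)=\eta(v_1,v_2)$.
\end{itemize}
Whenever we compare two CohFTs, they have the same $V$, $\eta$, and $e_1$.

A CohFT is \emph{conformal} of dimension $\sfD$ if there are degrees $q_\alpha$ and a vector $r\in V$ such that $q_1=0$, $\eta_{\alpha\beta}=0$ unless $q_\alpha+q_\beta=\sfD$, and
\begin{align}\label{eq:conformal}
\operatorname{Deg}c_{g,n}(\otimes_ie_{\alpha_i})+\pi_*c_{g,n+1}(\otimes_ie_{\alpha_i}\otimes r)=\Big(\sfD(g-1)+\sum_iq_{\alpha_i}\Big)c_{g,n}(\otimes_ie_{\alpha_i}).
\end{align}
Here $\operatorname{Deg}$ multiplies $H^{2k}$ by $k$. Degrees of cohomology classes are always complex degrees. We put $\mu_\alpha=q_\alpha-\sfD/2$ and call $(q_\alpha,\sfD,r)$ the Euler data.

We call the numbers~\eqref{eq:lambdacorr} the \emph{$\lambda$-correlators} of type $(g,n)$. Recall that $\lambda_g$ restricts to $\lambda_{g_1}\lambda_{g_2}$ on a separating boundary divisor and to zero on the non-separating one, and that $\lambda_g^2=0$ for $g\geq1$.

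\begin{lemma}\label{lem:splitting}
Let $\gamma$ be a monomial in the $\psi$-classes and the separating boundary divisors of $\Mgn$ that contains at least one boundary divisor. Then $\int\lambda_g\,\gamma\,c_{g,n}(\otimes_ie_{\alpha_i})$ is a universal polynomial in $\eta^{\alpha\beta}$ and the $\lambda$-correlators of types $(g',n')$ with $n'\geq 1$ and either $g'<g$, or $g'=g$ and $n'<n$.
\end{lemma}

\begin{proof}
By the excess intersection formula, $\gamma$ is a combination of boundary strata decorated with $\psi$-classes. Only trees contribute to the integral, and on them both $\lambda_g$ and $c_{g,n}$ factorize. In a stable tree with at least one edge, a vertex of genus $g$ has valence less than $n$.
\end{proof}

\subsection{Miura transformations}
A differential polynomial is a polynomial in $u^\alpha_k=\partial_x^ku^\alpha$, $k\geq1$, with coefficients in $\Lambda[[u^1,\dots,u^N]]$. The standard degree of $u^\alpha_k$ is $k$. As in~\cite{HS22}, a \emph{Miura transformation} is a change of variables
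\begin{align}
u^\alpha\mapsto u^\alpha+\sum_{k\geq1}\epsilon^kQ^\alpha_k,
\end{align}
where $Q^\alpha_k$ is a differential polynomial of standard degree $k$. Two hierarchies with times $t^\beta_q$, $1\leq\beta\leq N$, $q\geq0$, are \emph{Miura equivalent} if a Miura transformation takes each flow of the first to the flow of the second with the same label. Equivalence modulo a power of $\epsilon$ is defined in the same way.

\subsection{The hierarchy and its brackets}
Let $F=\sum_g\epsilon^{2g}F_g(t^*_*)$ be the generating series of the integrals $\int_{\Mgn}\prod_i\psi_i^{d_i}c_{g,n}(\otimes_ie_{\alpha_i})$. We identify $x$ with $t^1_0$. Put $v^\alpha=\eta^{\alpha\mu}\partial^2F_0/\partial t^\mu_0\partial t^1_0$ and define $w^\alpha$ by~\eqref{eq:quasiMiura}. By~\cite{BLS24,BSS25}, the second derivatives of $F$ are differential polynomials in $w$ at each order in $\epsilon$. The equations
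\begin{align}
\frac{\partial w^\alpha}{\partial t^\beta_q}=\eta^{\alpha\mu}\partial_x\frac{\partial^2F}{\partial t^\mu_0\partial t^\beta_q}
\end{align}
form the Dubrovin--Zhang (DZ) hierarchy. At $\epsilon=0$ we get the principal hierarchy, and $v$ is its solution that equals $xe_1$ on the line where all times other than $x$ vanish. By the topological recursion relation in genus $0$, the linearization of the flow $t^1_1$ of the principal hierarchy at $v$ is
\begin{align}\label{eq:linearized}
\frac{\partial X}{\partial t^1_1}=\partial_x(v\circ X),
\end{align}
where $\circ$ is the product of the Dubrovin--Frobenius manifold at the point $v$.

The right hand side of~\eqref{eq:quasiMiura} can be written in terms of the jets of $v$. It is a quasi-Miura transformation of type $(1,1)$, that is, its coefficient of $\epsilon^{2g}$ is a homogeneous series of standard degree $2g$ in finitely many jets, in which negative powers of $v^1_1$ are allowed. In the conformal case the principal hierarchy has two compatible brackets of hydrodynamic type, the first one being $\eta^{\alpha\beta}\partial_x$. Their images under~\eqref{eq:quasiMiura} are the DZ brackets $A$ and $B$, which we regard as operators of type $(1,1)$. The flows are $\partial w/\partial t^\beta_q=A\,\delta\bar h_{\beta,q}$, where $\delta$ is the variational derivative. The functionals $\bar h_{\beta,-1}$ are Casimirs of $A$, and
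\begin{align}\label{eq:recursion}
B\,\delta\bar h_{\beta,p}=\big(p+\tfrac32+\mu_\beta\big)A\,\delta\bar h_{\beta,p+1}+M^\gamma_\beta A\,\delta\bar h_{\gamma,p},\qquad p\geq-1.
\end{align}
Here there is no sum over $\beta$, and $M$ is the matrix of multiplication by $r$ at the origin. These facts are proved in~\cite[Sections 3 and 4]{HS22}, and the proofs do not use semi-simplicity.

\section{Double ramification hierarchy}\label{sec:DR}

\subsection{The theta class}
We label the points on $\oM_{g,n+1}$ by $0,\dots,n$. For $a=(a_0,\dots,a_n)$ with $\sum_ia_i=0$ put $a_I=\sum_{i\in I}a_i$ and
\begin{align}\label{eq:theta}
\theta(a)=\frac12\sum_{i=0}^na_i^2\psi_i-\frac12\sum_{h,\,I\not\ni0}a_I^2\,\delta_{h,I}.
\end{align}
The second sum is over the separating boundary divisors, and $\delta_{h,I}$ has a component of genus $h$ with the points $I$. On the curves of compact type $\theta(a)$ is the pull-back of the theta class of the universal Jacobian. Hence the double ramification cycle $\DR_g(a)$ satisfies~\cite{Hai13,MW13,CGJZ18}
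\begin{align}\label{eq:Hain}
\lambda_g\,\DR_g(a)=\lambda_g\,\frac{\theta(a)^g}{g!},\qquad\lambda_g\,\theta(a)^{g+1}=0.
\end{align}

\subsection{Densities and flows}
Write $u^\alpha=\sum_ap^\alpha_ae^{iax}$. The densities of the DR hierarchy are the differential polynomials
\begin{align}\label{eq:densities}
\sfg_{\alpha,d}=\sum_{\substack{g\geq0,\ n\geq1\\2g-1+n>0}}\frac{(-\epsilon^2)^g}{n!}\sum_{a_0+\dots+a_n=0}\Big(\int_{\oM_{g,n+1}}\lambda_g\DR_g(a)\,\psi_0^d\,c_{g,n+1}(e_\alpha\otimes\otimes_{j=1}^ne_{\alpha_j})\Big)\prod_{j=1}^np^{\alpha_j}_{a_j}e^{-ia_0x},
\end{align}
$d\geq0$. Its flows are $\partial u^\alpha/\partial t^\beta_q=\eta^{\alpha\mu}\partial_x\,\delta\bar\sfg_{\beta,q}/\delta u^\mu$, where $\bar\sfg_{\beta,q}=\int\sfg_{\beta,q}\,dx$, see~\cite{Bur15}. Put $\sfg_{\alpha,-1}=\eta_{\alpha\mu}u^\mu$ and $D=\sum_{k\geq 0}(k+1)u^\alpha_k\,\partial/\partial u^\alpha_k$.

\begin{proposition}[\cite{BR16}]\label{prop:BR}
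For $d\geq-1$ we have $\partial_x(D-1)\sfg_{\alpha,d+1}=\partial\sfg_{\alpha,d}/\partial t^1_1$.
\end{proposition}

On the $(g,n)$ summand of~\eqref{eq:densities} the operator $D-1$ acts by $2g-1+n>0$, and there are no constant terms. So the flow $t^1_1$ determines all densities, and the same holds modulo any power of $\epsilon$.

\subsection{The DR potential}
The \emph{normal coordinates} of the DR hierarchy are given by the Miura transformation
\begin{align}\label{eq:normal}
\tilde u^\alpha=\eta^{\alpha\mu}\frac{\delta\bar\sfg_{\mu,0}}{\delta u^1}.
\end{align}
The \emph{weight} of a monomial $t^{\alpha_1}_{d_1}\cdots t^{\alpha_n}_{d_n}$ is $d_1+\dots+d_n$. We use the vector fields
\begin{align}
L=\sum_{d\geq0}t^\alpha_{d+1}\frac{\partial}{\partial t^\alpha_d},\qquad\mathcal D=\frac{\partial}{\partial t^1_1}-\sum_{d\geq0}t^\alpha_d\frac{\partial}{\partial t^\alpha_d}.
\end{align}
Note that $L$ raises the weight by $1$ and commutes with $\partial_x$.

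\begin{proposition}[\cite{BDGR18,BDGR20}]\label{prop:FDR}
The DR hierarchy determines a series $F^{\DR}=\sum_g\epsilon^{2g}F^{\DR}_g(t^*_*)$ with $F^{\DR}_0=F_0$ and the following properties.
\begin{enumerate}
\item The series $U^\alpha=\eta^{\alpha\mu}\partial^2F^{\DR}/\partial t^\mu_0\partial t^1_0$ solves the hierarchy written in the normal coordinates.
\item We have $\partial_xF^{\DR}=LF^{\DR}+\frac12\eta_{\alpha\beta}t^\alpha_0t^\beta_0$, and $(\mathcal D-\epsilon\partial_\epsilon+2)F^{\DR}$ is a constant.
\item For $g\geq1$, the series $F^{\DR}_g$ has no monomials of weight at most $2g-2$.
\item For $g,n\geq1$, its correlators of weight $2g-1$ are given by
\begin{align*}
\sum_{d_1+\dots+d_n=2g-1}\Big\langle\prod_{i=1}^n\tau_{d_i}(e_{\alpha_i})\Big\rangle^{\DR}_g\prod_{i=1}^na_i^{d_i}=\frac{1}{\sum_{i\geq 1}a_i}\int_{\oM_{g,n+1}}\lambda_g\DR_g(a)\,c_{g,n+1}(e_1\otimes\otimes_{i=1}^ne_{\alpha_i}),
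\end{align*}
where $a_0=-\sum_{i\geq1}a_i$.
\end{enumerate}
\end{proposition}

\begin{theorem}[\cite{BLS24,BSS25}]\label{thm:DRDZ}
For every CohFT there is a Miura transformation that takes the DZ hierarchy to the DR hierarchy in the normal coordinates, and takes the solution $w$ to the solution $U$.
\end{theorem}

\section{Rigidity of the double ramification hierarchy}\label{sec:rigidity}

In this section we show that no Miura transformation can turn one DR hierarchy into a different one. We start with two lemmata on power series in the times.

\begin{lemma}\label{lem:weight}
Let $Q\neq0$ be a differential polynomial of standard degree $k$. Then the power series $Q(v,\partial_xv,\dots)$ contains a monomial of weight at most $k$.
\end{lemma}

\begin{proof}
The string equation gives $\partial_xv=e_1+Lv$, and the weight $0$ part of $v^\alpha$ is $t^\alpha_0$. Hence
\begin{align}\label{eq:jets}
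\partial_x^sv^\alpha=\delta_{s,1}\delta^\alpha_1+t^\alpha_s+(\text{terms of weight}>s),\qquad s\geq0.
\end{align}
Write $Q=\sum_j(u^1_1)^jQ_j$, where $Q_j$ has degree $k-j$ and does not depend on $u^1_1$. Take the largest $j$ with $Q_j\neq0$. By~\eqref{eq:jets}, the weight $k-j$ part of $Q(v,\partial_xv,\dots)$ is $Q_j|_{u^\alpha_s=t^\alpha_s}\neq0$.
\end{proof}

\begin{lemma}\label{lem:L}
A power series annihilated by $L^2$ is a constant.
\end{lemma}

\begin{proof}
Since $L$ preserves the polynomial degree and is homogeneous for the weight, it suffices to show that $Lf\neq0$ for a non-constant polynomial $f$. Let $d$ be maximal such that $f$ depends on some $t^\alpha_d$. Then the part of $Lf$ that depends on the variables $t^*_{d+1}$ is $t^\alpha_{d+1}\partial f/\partial t^\alpha_d\neq0$.
\end{proof}

\begin{proposition}\label{prop:rigidity}
If the DR hierarchies of two CohFTs $c$ and $c'$ are Miura equivalent modulo $\epsilon^{2G+2}$, then they coincide modulo $\epsilon^{2G+2}$.
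\end{proposition}

\begin{proof}
We work modulo $\epsilon^{2G+2}$ and mark the objects attached to $c'$ with a prime. Let $\Phi$ take the first hierarchy to the second, both written in their normal coordinates. The two principal hierarchies coincide, hence $v=v'$.

\subsubsection*{Reduction to even powers of $\epsilon$}
Let $\iota$ be the involution $\epsilon\mapsto-\epsilon$. It preserves both hierarchies, so $S=\iota(\Phi)^{-1}\Phi$ preserves the first one, and $\iota(S)=S^{-1}$. The Miura transformation $S$ is unipotent, and $\log S$ commutes with the flows. Therefore $S^{-1/2}$ also preserves the first hierarchy. We have $\iota(\Phi S^{-1/2})=\Phi S^{-1}S^{1/2}=\Phi S^{-1/2}$. Thus we may assume that $\Phi$ is even in $\epsilon$.

\subsubsection*{Comparison of the solutions}
We claim that $\Phi(U)=U'$. Otherwise $\Phi(U)-U'=\epsilon^{2g}X+\cdots$ with $1\leq g\leq G$ and $X\neq0$. Both $\Phi(U)$ and $U'$ solve the second hierarchy, so $X$ solves the linearization of the principal hierarchy at $v$.

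We have $[\mathcal D,\partial/\partial t^\alpha_d]=\partial/\partial t^\alpha_d$. By Proposition~\ref{prop:FDR}(2), the derivation $\mathcal D-\epsilon\partial_\epsilon$ annihilates $U$ and $U'$. It then annihilates all $\epsilon^s\partial_x^sU$, and hence $\Phi(U)$. This gives $\mathcal DX=2gX$.

Now restrict to the line where all times other than $x$ vanish. There $v=xe_1$, and~\eqref{eq:linearized} gives
\begin{align}
\mathcal DX=\partial_x(xX)-x\partial_xX=X.
\end{align}
So $(2g-1)X=0$ on this line. The linearized hierarchy determines $X$ from its restriction to the line. Thus $X=0$, which proves the claim.

\subsubsection*{Induction on $g$}
Assume that $\Phi$ is the identity modulo $\epsilon^{2g}$, where $1\leq g\leq G$, and let $Q^\alpha$ be its coefficient of $\epsilon^{2g}$. Put $f=F'^{\,\DR}_g-F^{\DR}_g$. The equality $\Phi(U)=U'$ gives
\begin{align}\label{eq:Qf}
\eta_{\mu\alpha}Q^\alpha(v,\partial_xv,\dots)=\frac{\partial^2f}{\partial t^\mu_0\partial t^1_0}.
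\end{align}
For $\mu=1$ the right hand side equals $L^2f$ by the string equation. By Proposition~\ref{prop:FDR}(3), all its monomials have weight at least $2g+1$. But $\eta_{1\alpha}Q^\alpha$ has standard degree $2g$, so it vanishes by Lemma~\ref{lem:weight}. Then $L^2f=0$, and $f=0$ by Lemma~\ref{lem:L} and Proposition~\ref{prop:FDR}(3). Applying Lemma~\ref{lem:weight} to~\eqref{eq:Qf} once more, we obtain $Q^\alpha=0$ for all $\alpha$.

Thus $\Phi$ is the identity and $F^{\DR}_g=F'^{\,\DR}_g$ for $1\leq g\leq G$. The coefficients of $\epsilon^{2g}$ in~\eqref{eq:normal} are given by the integrals in Proposition~\ref{prop:FDR}(4), with one of $a_1,\dots,a_n$ equal to zero. So the passage to the normal coordinates is also the same for $c$ and $c'$, and the two hierarchies coincide in the coordinates $u$.
\end{proof}

\section{Powers of the theta class}\label{sec:theta}

The densities~\eqref{eq:densities} involve only the $g$-th power of $\theta(a)$ and only one $\psi$-class. In this section we show that they nevertheless determine all $\lambda$-correlators. The first step is to lower the power of $\theta(a)$.

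\begin{lemma}\label{lem:lowering}
Let $\pi\colon\oM_{g,n+2}\to\oM_{g,n+1}$ forget the point $n+1$. For $k\geq1$ and $d\geq0$ we have
\begin{align}
\operatorname{Coef}_{b^2}\,\pi_*\left(\psi_0^d\,\frac{\theta(a_0-b,a_1,\dots,a_n,b)^k}{k!}\right)=(g-k+1)\,\psi_0^d\,\frac{\theta(a)^{k-1}}{(k-1)!}.
\end{align}
\end{lemma}

\begin{proof}
Let $D_i$ be the $i$-th section of $\pi$. Expanding~\eqref{eq:theta}, we get
\begin{align}
\theta(a_0-b,a_1,\dots,a_n,b)&=\pi^*\theta(a)+b\,\ell+b^2\vartheta,\\
-\ell&=a_0\pi^*\psi_0+\sum_{i=0}^na_iD_i+\sum_{h,\,I\not\ni0}a_I\,\delta_{h,I\cup\{n+1\}},
\end{align}
where the last sum is over the separating divisors $\delta_{h,I}$ of $\oM_{g,n+1}$, and $\vartheta=\theta(-1,0,\dots,0,1)$. On a smooth fiber of $\pi$ the class $\ell$ has degree $0$, and $\vartheta$ has degree $\frac12(2g-1+n)+\frac12-\frac n2=g$. Furthermore,
\begin{align*}
\pi_*D_i^2=-\psi_i,\qquad\pi_*\delta_{h,I\cup\{n+1\}}^2=-\delta_{h,I},\qquad\pi_*(D_i\,\delta_{h,I\cup\{n+1\}})=\delta_{h,I}\quad(i\in I),
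\end{align*}
and all other products of two of the divisors $D_i$, $\delta_{h,I\cup\{n+1\}}$ push forward to zero. Hence
\begin{align}
\pi_*\vartheta=g,\qquad\pi_*\ell^2=-2\theta(a).
\end{align}
For $d=0$ the left hand side of the lemma is therefore
\begin{align*}
g\,\frac{\theta(a)^{k-1}}{(k-1)!}-\theta(a)\,\frac{\theta(a)^{k-2}}{(k-2)!}=(g-k+1)\frac{\theta(a)^{k-1}}{(k-1)!},
\end{align*}
where the second term is absent for $k=1$. For $d\geq1$ we use $\psi_0^d=\pi^*\psi_0^d+D_0\,\pi^*\psi_0^{d-1}$. The restriction of $\theta(a_0-b,a_1,\dots,a_n,b)$ to $D_0$ is $\theta(a)$. It does not depend on $b$, so the second summand does not contribute.
\end{proof}

\begin{proposition}\label{prop:recover}
If the densities $\sfg_{\alpha,d}$ of $c$ and $c'$ coincide modulo $\epsilon^{2G+2}$, then $c$ and $c'$ have the same $\lambda$-correlators in all genera $g\leq G$.
\end{proposition}

\begin{proof}
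For $g\leq G$ and $v_0,\dots,v_n\in V$ consider the functional
\begin{align}
\varphi(\gamma)=\int_{\oM_{g,n+1}}\lambda_g\,\gamma\,(c_{g,n+1}-c'_{g,n+1})(v_0\otimes\cdots\otimes v_n).
\end{align}
We first show that, for all $n$ and all $v_i$,
\begin{align}\label{eq:allpowers}
\varphi\big(\psi_0^d\,\theta(a)^k\big)=0,\qquad d,k\geq0,
\end{align}
as a polynomial identity in $a$. For $k>g$ this follows from~\eqref{eq:Hain}. For $k=g$ it is the assumption if $n\geq1$, and it is trivial if $n=0$, since then $g\geq1$ and $\theta(a)=0$. Suppose that it holds for some $k$ with $1\leq k\leq g$. Apply it with one more point, at which we insert $e_1$. Both $\lambda_g$ and the CohFT classes are then pull-backs under $\pi$. By Lemma~\ref{lem:lowering} we get~\eqref{eq:allpowers} for $k-1$, since $g-k+1\neq0$.

Now we prove the equality of the $\lambda$-correlators of type $(g,n+1)$ by lexicographic induction on $(g,n)$. By Lemma~\ref{lem:splitting} and the induction assumption, $\varphi$ vanishes on every monomial that contains a separating boundary divisor. So~\eqref{eq:allpowers} gives
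\begin{align}
\varphi\Big(\psi_0^d\,e^{a_0^2\psi_0/2}\prod_{i=1}^ne^{a_i^2\psi_i/2}\Big)=0,\qquad d\geq0.
\end{align}
The class $\psi_0$ is nilpotent. Hence the classes $\psi_0^de^{a_0^2\psi_0/2}$, $d\geq0$, span the same space as the powers of $\psi_0$, and we may drop the factor $e^{a_0^2\psi_0/2}$. The remaining variables $a_1,\dots,a_n$ are independent. Taking the coefficient of $\prod_ia_i^{2d_i}$, we obtain $\varphi(\psi_0^d\prod_i\psi_i^{d_i})=0$.

Finally, the correlators without marked points are given by $(2g-2)\langle\ \rangle^\lambda_g=\langle\tau_1(e_1)\rangle^\lambda_g$.
\end{proof}

\section{Classification up to Miura transformations}\label{sec:classification}

\subsection{The hierarchies}
We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Let $c$ and $c'$ be arbitrary CohFTs with the same $V$, $\eta$, and $e_1$, and let $0\leq G\leq\infty$. The following conditions are equivalent.
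\begin{enumerate}
\item The DZ hierarchies of $c$ and $c'$ are Miura equivalent modulo $\epsilon^{2G+2}$.
\item The DR hierarchies of $c$ and $c'$ coincide modulo $\epsilon^{2G+2}$.
\item The flows $t^1_1$ of these DR hierarchies coincide modulo $\epsilon^{2G+2}$.
\item The theories $c$ and $c'$ have the same $\lambda$-correlators~\eqref{eq:lambdacorr} in all genera $g\leq G$.
\end{enumerate}
For $G=\infty$ the words ``modulo $\epsilon^{2G+2}$'' are omitted.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:DRDZ} gives (2)$\Rightarrow$(1), and together with Proposition~\ref{prop:rigidity} it gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is trivial, and (3)$\Rightarrow$(4) follows from Propositions~\ref{prop:BR} and~\ref{prop:recover}. By~\eqref{eq:Hain} and Lemma~\ref{lem:splitting}, the genus $g$ integrals in~\eqref{eq:densities} are universal polynomials in the $\lambda$-correlators of genus at most $g$. This proves (4)$\Rightarrow$(2).
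\end{proof}

\begin{corollary}\label{cor:shift}
Let $G\geq1$. If $c_{g,n}=c'_{g,n}$ for all $g\leq G-1$, then the two DZ hierarchies are Miura equivalent modulo $\epsilon^{2G+2}$.
\end{corollary}

\begin{proof}
By~\cite{JPPZ17}, $\lambda_G$ is a push-forward under the non-separating gluing map. So the $\lambda$-correlators in genus $G$ are determined by the classes in genus $G-1$.
\end{proof}

\subsection{The brackets}
The same invariants classify the pairs of DZ brackets, provided that the recursion~\eqref{eq:recursion} never breaks.

\begin{definition}
A conformal CohFT is \emph{non-resonant} if $\mu_\alpha\notin\{-\frac12,-\frac32,-\frac52,\dots\}$ for all $\alpha$.
\end{definition}

This holds, for instance, if the $q_\alpha$ are integers and $\sfD$ is an even integer.

\begin{theorem}\label{thm:brackets}
Let $c$ and $c'$ be conformal CohFTs with the same genus $0$ part and the same Euler data. If they have the same $\lambda$-correlators, then a Miura transformation takes $(A,B)$ to $(A',B')$. In particular, $B$ is polynomial if and only if $B'$ is.

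Conversely, if the theories are non-resonant and a Miura transformation takes $(A,B)$ to $(A',B')$, then they have the same $\lambda$-correlators.
\end{theorem}

\begin{proof}
If the $\lambda$-correlators agree, then the DR hierarchies coincide and $U=U'$. By Theorem~\ref{thm:DRDZ}, $w'=\Phi(w)$ for a Miura transformation $\Phi$. By~\eqref{eq:jets}, there are no relations between the jets of $v$. So the quasi-Miura transformation of $c'$ is that of $c$ followed by $\Phi$. Both pairs of brackets are images of the same dispersionless pair, hence $\Phi$ takes one to the other.

Conversely, let $\Phi$ take $(A,B)$ to $(A',B')$, and put $f_{\beta,p}=\Phi^*\bar h'_{\beta,p}-\bar h_{\beta,p}$. Then $f_{\beta,p}=O(\epsilon)$, and its coefficient of $\epsilon^k$ has standard degree $k$. For any such functional $f$, the equation $A\,\delta f=0$ implies $\delta f=0$. Indeed, the leading coefficient of $\delta f$ is annihilated by $\partial_x$, so it is a constant of positive standard degree.

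The $f_{\beta,-1}$ are Casimirs of $A$, hence $\delta f_{\beta,-1}=0$. The functionals $f_{\beta,p}$ satisfy~\eqref{eq:recursion}, and $p+\frac32+\mu_\beta\neq0$ for $p\geq-1$. By induction on $p$ we get $\delta f_{\beta,p}=0$ for all $p$. So $\Phi$ takes the flows of $c$ to those of $c'$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Failure of reconstruction}\label{sec:examples}

By Theorem~\ref{thm:main}, we have to change the $\lambda$-correlators of a conformal CohFT without changing its classes of low genus. We do this in two ways.

\subsection{Theories of rank four}
Let $V$ have the basis $e_1,s,y,\bar y$, with $\eta(e_1,s)=\eta(y,\bar y)=1$ as the only non-zero pairings. It is a Frobenius algebra with unit $e_1$, in which $y\bar y=s$ and all other products of $s,y,\bar y$ vanish. Note that $\eta^{\alpha\beta}e_\alpha e_\beta=4s$. Put
\begin{align}\label{eq:base}
c_{g,n}(v_1\otimes\cdots\otimes v_n)=\eta\big(v_1\cdots v_n,\ \lambda_ge_1+4\lambda_{g-1}s\big),\qquad\lambda_{-1}=0.
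\end{align}
This is a CohFT, modeled on the degree $0$ Gromov--Witten theory of a curve. Indeed, since $s^2=0$, the class $\lambda_ge_1+4\lambda_{g-1}s$ is multiplicative on the separating divisors. On the non-separating divisor it restricts to $4\lambda_{g-1}s=4s\,(\lambda_{g-1}e_1+4\lambda_{g-2}s)$.

Fix an integer $m\geq2$ and give $e_1,s,y,\bar y$ the degrees $0,1,m,1-m$. Then~\eqref{eq:base} is conformal with $\sfD=1$ and $r=0$. Define a linear map $T$ by
\begin{align}
Ty=e_1,\qquad Ts=\sigma\bar y,\qquad Te_1=T\bar y=0,\qquad\sigma=(-1)^{m+1}.
\end{align}
We have $T^2=0$ and $T^*=\sigma T$. So for every $\kappa\in\CC$ the matrix $R(z)=1-\kappa z^mT$ satisfies $R(z)R^*(-z)=1$, and it fixes $e_1$.

Givental's action of $R$ on $c$, in the form of~\cite[Section 2]{PPZ15}, gives a CohFT $c^\kappa$ with unit $e_1$. As $R$ fixes the unit, there is no translation. Thus $c^\kappa$ is the sum over stable graphs with the classes~\eqref{eq:base} at the vertices, with $1+\kappa\psi^mT$ at the legs, and with
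\begin{align}\label{eq:edge}
-\kappa\,\frac{\psi^m+\sigma\psi'^m}{\psi+\psi'}\,(e_1\otimes\bar y+\sigma\,\bar y\otimes e_1)
\end{align}
at the edges. Since $T$ lowers the degree by $m$, the theory $c^\kappa$ is conformal with the same Euler data.

\begin{theorem}\label{thm:rankfour}
The conformal CohFTs $c^\kappa$, $\kappa\in\CC$, coincide in all genera $g<m/2$. Their DZ hierarchies are Miura equivalent modulo $\epsilon^{2m+2}$, and pairwise inequivalent modulo $\epsilon^{2m+4}$.
\end{theorem}

\begin{proof}
Consider a non-zero term of order $\kappa^k$, $k\geq1$, in the graph sum for $c^\kappa_{g,n}$ evaluated on basis vectors. Let $n_s,n_y,n_{\bar y}$ be the numbers of insertions of $s,y,\bar y$. Apart from copies of $e_1$, a vertex of genus $h$ receives either nothing, or one $s$, or one $y$ and one $\bar y$. It contributes $4\lambda_{h-1}$ in the first case and $\lambda_h$ in the other two.

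Each edge delivers one $\bar y$, and each leg with the insertion $s$ or $\bar y$ delivers one $s$ or one $\bar y$. These vectors go to distinct vertices. The number of vertices exceeds the number of edges by at most $1$, hence $n_s+n_{\bar y}\leq1$. Each factor of $\kappa$ either creates a $\bar y$ or removes a $y$, hence $n_y=k+n_{\bar y}$. So the insertions other than $e_1$ are
\begin{align}
y^{\otimes k},\qquad y^{\otimes k}\otimes s,\qquad\text{or}\qquad y^{\otimes(k+1)}\otimes\bar y.
\end{align}
By homogeneity, the corresponding coefficients of $\kappa^k$ have degrees $g-1+km$, $g+km$, and $g+km$. By the unit axiom they are pulled back from $\oM_{g,k}$, $\oM_{g,k+1}$, and $\oM_{g,k+2}$, or from $\oM_{0,3}$ if that space is unstable. In the unstable case they vanish, because their degree is positive. In the stable case they vanish unless $k(m-1)\leq2g-1$. This proves the first claim.

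Now let $g\geq1$ and multiply by $\lambda_g$. Only trees survive. As $\lambda_h^2=0$ for $h\geq1$, all vertices that receive $\bar y$ from an edge have genus $0$. The one remaining vertex has genus $g$, and for the same reason it receives only copies of $e_1$. Thus $n_s=n_{\bar y}=0$. The resulting class has degree $2g-1+km$ and is pulled back from $\oM_{g,k}$, so it vanishes unless $k(m-1)\leq g-2$. Therefore the $\lambda$-correlators do not depend on $\kappa$ for $g\leq m$.

For $g=m+1$ and a single insertion $y$, a graph with an edge would have an unstable rational vertex. So only the trivial graph contributes, and by~\cite{Fab99}
\begin{align}
\langle\tau_0(y)\rangle^\lambda_g=4\kappa\int_{\oM_{g,1}}\lambda_g\lambda_{g-1}\psi^{g-1}=\frac{4\kappa}{2^{2g-1}(2g-1)!!}\,\frac{|B_{2g}|}{2g}.
\end{align}
This number determines $\kappa$, and the remaining claims follow from Theorem~\ref{thm:main}.
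\end{proof}

\begin{remark}
The theory $c^0$ is invariant under all automorphisms of the Frobenius algebra $V$. So the hierarchies of $c^0$ and $c^1$ remain inequivalent if we also allow such an automorphism to act on the coordinates and the times.
\end{remark}

\subsection{Deformations of the cohomology of a K3 surface}\label{sec:K3}
Let $f\colon S\to\mathbb P^1$ be an elliptic K3 surface with a section and with irreducible fibers. Let $\beta$ be the class of a fiber, $\pt$ the class of a point, and $r$ the sum of $\beta$ and the class of the section. Then $r^2=\beta^2=0$ and $r\cdot\beta=1$. We take $V=H^*(S;\CC)$ with the Poincar\'e pairing, and
\begin{align}
c_{g,n}(v_1\otimes\cdots\otimes v_n)=\int_Sv_1\cdots v_n\,(24\pt)^g\in H^0(\Mgn).
\end{align}
This CohFT is conformal for the usual complex grading, $\sfD=2$, and the vector $r$. It is non-resonant, since $\mu_\alpha\in\{-1,0,1\}$.

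Let $\rho_{g,n}(v_1\otimes\cdots\otimes v_n)\in H^*(\Mgn)$ be the reduced Gromov--Witten classes of $S$ in the class $\beta$. We need the following facts from~\cite{MPT10}.
\begin{itemize}
\item The reduced virtual class has dimension $g+n$. So $\rho_{g,n}(\otimes_ie_{\alpha_i})$ has degree $2g-3+\sum_iq_{\alpha_i}$.
\item The classes $\rho_{g,n}$ satisfy the non-separating gluing axiom and the unit and divisor axioms. On a separating divisor they restrict to the contraction of $\rho\otimes c+c\otimes\rho$.
\item The Katz--Klemm--Vafa formula holds for primitive classes. For $\beta^2=0$ it reads
\begin{align}\label{eq:KKV}
\sum_{g\geq0}z^{2g-2}\int_{[\oM_g(S,\beta)]^{\mathrm{red}}}(-1)^g\lambda_g=\frac{24}{(2\sin(z/2))^2}-2.
\end{align}
\end{itemize}
The divisor axiom gives $\pi_*\rho_{g,n+1}(\cdots\otimes r)=\rho_{g,n}(\cdots)$. Together with the first two items, this shows that $c+\zeta\rho$ is a conformal CohFT over $\CC[\zeta]/(\zeta^2)$ with the same Euler data as $c$.

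We split $\rho$ with the help of a second grading on $V$. Put $\wt(1)=\wt(r)=0$ and $\wt(\beta)=\wt(\pt)=2$, and let $\wt=1$ on the orthogonal complement of $r$ and $\beta$ in $H^2(S)$. For $j\geq2$ and homogeneous $v_i$ define
\begin{align}
\rho^{[j]}_{g,n}(v_1\otimes\cdots\otimes v_n)=\begin{cases}\rho_{g,n}(v_1\otimes\cdots\otimes v_n)&\text{if }2g+\sum_i\wt(v_i)=2j,\\0&\text{otherwise.}\end{cases}
\end{align}

\begin{lemma}\label{lem:Leray}
The classes $\rho^{[j]}_{g,n}$ vanish unless $g=j-1$ or $g=j$.
\end{lemma}

\begin{proof}
It suffices to show that $\prod_i\mathrm{ev}_i^*v_i=0$ if $\sum_i\wt(v_i)>2$. A stable map of class $\beta$ lands in a fiber of $f$. So the space of stable maps is mapped to $\mathbb P^1$, and the evaluation maps are maps over $\mathbb P^1$. Consider the Leray filtrations $\mathcal L^\bullet$ with respect to $\mathbb P^1$. The classes $\beta$ and $\pt$ lie in $\mathcal L^2$. A class in $H^2(S)$ orthogonal to $\beta$ vanishes on every fiber, since the fibers are irreducible, so it lies in $\mathcal L^1$. Thus $v_i\in\mathcal L^{\wt(v_i)}$. The Leray filtration is multiplicative and preserved by pull-backs, and $\mathcal L^3=0$.
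\end{proof}

\begin{theorem}\label{thm:K3}
For every sequence $\xi=(\xi_2,\xi_3,\dots)$ of complex numbers, the classes
\begin{align}
c^\xi=c+\zeta\sum_{j\geq2}\xi_j\,\rho^{[j]}
\end{align}
form a conformal CohFT over $\CC[\zeta]/(\zeta^2)$ with the same genus $0$ part and Euler data as $c$. Its classes of genus $g$ depend only on $\xi_g$ and $\xi_{g+1}$. Different sequences give Miura inequivalent DZ hierarchies and Miura inequivalent pairs of DZ brackets.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:Leray}, the sum is finite in each genus, vanishes in genus $0$, and has the stated dependence on $\xi$.

Assign to $(g;v_1,\dots,v_n)$ the number $2g-2+\sum_i\wt(v_i)$. The bivector $\eta^{-1}$ is homogeneous of degree $2$ for $\wt$, so this number is additive under separating gluing and is preserved by non-separating gluing. It does not change when we add an insertion $1$ or $r$. Finally, $c_{g,n}(v_1\otimes\cdots\otimes v_n)$ vanishes unless this number is $0$. The CohFT axioms and~\eqref{eq:conformal} for $c+\zeta\rho$ are linear in $\rho$, and it follows that they hold for each component $\rho^{[j]}$ separately. So $c^\xi$ is a conformal CohFT.

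For $g\geq2$ we have $c_{g,0}=0$, and only $\rho^{[g]}$ contributes to $c^\xi_{g,0}$. By~\eqref{eq:KKV}, the $\lambda$-correlator of $c^\xi$ without insertions is
\begin{align}
\langle\ \rangle^\lambda_g=(-1)^g\,\frac{24(2g-1)|B_{2g}|}{(2g)!}\,\xi_g\,\zeta.
\end{align}
Thus the $\lambda$-correlators determine $\xi$, and we conclude by Theorems~\ref{thm:main} and~\ref{thm:brackets}.
\end{proof}

\begin{remark}
The deformation $\rho^{[G]}$ vanishes in genera $g\leq G-2$ and changes the Miura class of the hierarchy at the order $\epsilon^{2G}$. So Corollary~\ref{cor:shift} is sharp for every $G\geq2$, already for first order deformations of a conformal theory with non-negative degrees. We do not know whether the $\rho^{[j]}$ extend to deformations of all orders in $\zeta$.
\end{remark}

\end{document}
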